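\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\caH}{{\mathcal H}}
\newcommand{\caN}{{\mathcal N}}
\newcommand{\caV}{{\mathcal V}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\cK}{C_{\mathrm K}}
\newcommand{\cD}{C_{\mathrm D}}

\begin{document}

\title{Counting eigenvalues with the landscape function and the heat semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bachmann, Froese and Schraven that bounds the eigenvalue counting function of $-\Delta+V$ on $\bbR^d$, from above and below, by the volume of the sublevel sets of $\frac1u$, where $u$ is the landscape function. The proof rests on the domination of $e^{-tH}$ by the free heat semigroup. It needs no Harnack inequality, no Green's function estimates and no partition into boxes, and it is the same in every dimension. It also shows that the Kato-type and doubling conditions of the original theorem can be dropped: the bounds hold for every non-negative, locally integrable potential, with explicit constants that depend only on $d$.
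\end{abstract}

\section{Introduction}

Fefferman and Phong~\cite{Fe} showed that the number of eigenvalues below $\mu$ of a Schr\"odinger operator with a non-negative polynomial potential can be estimated by counting the boxes of side $\mu^{-1/2}$ on which the potential is at most of order $\mu$. Shen~\cite{Sh1} extended this to reverse H\"older potentials. In these results the boxes cannot be replaced by the volume of $\{V\leq\mu\}$, which may be infinite although the spectrum is discrete.

The landscape function of Filoche and Mayboroda~\cite{FM} is the solution of $(-\Delta+V)u=1$, and its inverse $\frac1u$ acts as an effective potential. On a torus, David, Filoche and Mayboroda~\cite{DFM} compared the counting function with the number of boxes on which the minimum of $\frac1u$ is at most $\mu$. Their upper bound holds for all bounded $V\geq0$. Their lower bound contains a negative correction term, which they remove when $u^2$ is a doubling weight and, in expectation, for Anderson-type potentials. Discrete versions are in~\cite{AFMWZ,SWZ}, and the landscape function on unbounded domains was studied by Poggi~\cite{Po}.

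Bachmann, Froese and Schraven~\cite{BFS1} proved that on $\bbR^d$ the boxes can be dispensed with. If $V\geq0$ satisfies a Kato-type and a doubling condition, the counting function $\caN^V$ obeys
\begin{equation*}
(c\mu)^{d/2}\caV(c\mu)\leq\caN^V(\mu)\leq(C\mu)^{d/2}\caV(C\mu),
\qquad \caV(\mu)=\Big|\Big\{\frac1u\leq\mu\Big\}\Big|.
\end{equation*}
Their proof starts from Shen's two-sided estimates on the fundamental solution~\cite{Sh2}. These make $u$ comparable to a power of the Fefferman--Phong--Shen maximal function, which yields a Harnack inequality for $u$. Dimensions one and two are reached by descent from dimension three. The Harnack inequality then enters the variational argument of~\cite{DFM} and converts numbers of boxes into volumes. In~\cite{BFS2} the same authors give a version for semi-bounded operators, in which a Harnack--Moser inequality for $u$ is a hypothesis. For the present class of potentials, that hypothesis is again supplied by the kernel estimates.

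In this paper we prove the two-sided bound without any control on the oscillation of $u$. We write $u=\int_0^\infty h_t\,dt$, where $h_t=e^{-tH}1$ is the probability that Brownian motion killed at rate $V$ survives up to time $t$. Both inequalities come from estimating the Hilbert--Schmidt norm of $\one_Ee^{-tH}$, where $t$ is of order $1/\mu$ and $E$ is essentially a superlevel set of $u$. The upper bound is easy, because $h_t\leq u/t$. The lower bound seems to require a converse, and pointwise there is none: a large value of $u(x)$ may come from a small probability of surviving for a very long time. The main observation is that the converse holds on average. Up to a truncation,
\begin{equation}\label{eq:idea}
\text{the mean of $h_t$ over the set $\{u>2t\}$ is at least $\tfrac12$.}
\end{equation}
This takes a few lines to prove, and it replaces the Harnack inequality. As a result the bounds hold for all non-negative potentials, which to our knowledge is new.

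The tools are classical. The argument for~\eqref{eq:idea} is adapted from Garsia's proof~\cite{Ga} of Hopf's maximal ergodic lemma~\cite{Ho}. Deducing an on-diagonal lower bound for a heat kernel from a lower bound on its mass is a standard device, see for instance~\cite{CG}. Brownian motion was brought to the study of the landscape function by Steinerberger~\cite{St}. Van den Berg and Carroll~\cite{BC} and Vogt~\cite{Vo2} used the heat semigroup to bound $\|u\|_\infty$ in terms of the bottom of the spectrum, which corresponds to the case $\caN^V(\mu)=0$ of the lower bound. Related comparisons of the heat content with the heat trace are in~\cite{BHV,Vo1}.

\section{Main results}\label{sect:results}

Let $d\geq1$ and $0\leq V\in L^1_{\mathrm{loc}}(\bbR^d)$. Let $H$ be the Friedrichs extension of $-\Delta+V$, that is, the self-adjoint operator given by the closure of the form $\int(|\nabla f|^2+V|f|^2)$ on $C_c^\infty(\bbR^d)$. Its form domain is $\caH=\{f\in H^1(\bbR^d):V^{1/2}f\in L^2(\bbR^d)\}$, see~\cite[Theorem 8.2.1]{Da}. We have $H\geq0$, and $\ker H=\{0\}$ because a square integrable function with zero gradient vanishes. We write $\caN^V(\mu)$ for the rank of $\one_{(-\infty,\mu]}(H)$, and $B_R=B(0,R)$.

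We use one further standard fact, the Feynman--Kac formula~\cite[Section 6]{Si}. Let $X$ be Brownian motion with generator $\Delta$, and set
\begin{equation}\label{eq:FK}
P_tf(x)=\bbE_x\Big[e^{-\int_0^tV(X_s)\,ds}f(X_t)\Big].
\end{equation}
Then $P_tf=e^{-tH}f$ almost everywhere for every $f\in L^2(\bbR^d)$. Formula~\eqref{eq:FK} also defines a semigroup on non-negative Borel functions. Since $V\geq0$, its integral kernel satisfies
\begin{equation}\label{eq:domination}
0\leq p_t(x,y)\leq g_t(x-y),\qquad g_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}.
\end{equation}
In particular $\int P_tf\leq\int f$ for $f\geq0$. The function $h_t=P_t1$ takes values in $[0,1]$ and is non-increasing in $t$. We define the \emph{landscape function} and the volume of the sublevel sets of its inverse by
\begin{equation}\label{eq:u}
u(x)=\int_0^\infty h_t(x)\,dt\in[0,\infty],\qquad
\caV(\mu)=\Big|\Big\{x\in\bbR^d:\frac1{u(x)}\leq\mu\Big\}\Big|,
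\end{equation}
with $1/\infty=0$ and $1/0=\infty$. Lemma~\ref{lma:same} below shows that this is the function $u$ of~\cite{BFS1}.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $0\leq V\in L^1_{\mathrm{loc}}(\bbR^d)$. Then for all $\mu>0$,
\begin{equation}\label{eq:main}
(c\mu)^{\frac d2}\caV(c\mu)\leq\caN^V(\mu)\leq(C\mu)^{\frac d2}\caV(C\mu),
\end{equation}
with $c=10^{-6}/d$ and $C=8$.
\end{theorem}

The terms in~\eqref{eq:main} may be infinite. In particular, the spectrum of $H$ is discrete if and only if $\caV(\mu)<\infty$ for all $\mu>0$. We have not tried to optimize the constants. The next statement contains the main theorem of~\cite{BFS1}, now with constants that do not depend on $\cK$, $\cD$ or $\delta$.

\begin{cor}\label{cor:BFS}
Let $0\leq V\in L^1_{\mathrm{loc}}(\bbR^d)$, $V\not\equiv0$. Suppose that there are $\cK,\cD,\delta>0$ such that, for all $x\in\bbR^d$ and $0<r<R$,
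\begin{align}
\frac1{r^{d-2+\delta}}\int_{B(x,r)}V&\leq\frac{\cK}{R^{d-2+\delta}}\int_{B(x,R)}V,\label{eq:Kato}\\
\int_{B(x,2r)}V&\leq\cD\Big(\int_{B(x,r)}V+r^{d-2}\Big).\label{eq:doubling}
\end{align}
Then $u$ is a locally bounded weak solution of $(-\Delta+V)u=1$, it agrees almost everywhere with the solution constructed in~\cite{BFS1}, and~\eqref{eq:main} holds for all $\mu\in\bbR$.
\end{cor}

Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof}, which can be read right away. Section~\ref{sect:landscape} identifies $u$ with the solution of~\cite{BFS1}. So that nothing has to be borrowed from~\cite{BFS1} or~\cite{Sh2}, it also proves directly that this solution exists. Conditions~\eqref{eq:Kato} and~\eqref{eq:doubling} are used only for that purpose.

\section{The landscape function in infinite volume}\label{sect:landscape}

We first recall the construction in~\cite[Section 3]{BFS1}. A \emph{Lax--Milgram solution} is a function $u_L\in\caH$ such that
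\begin{equation*}
\int_{\bbR^d}(\nabla u_L\cdot\nabla\varphi+Vu_L\varphi)=\int_{B_L}\varphi\qquad\text{for all }\varphi\in\caH.
\end{equation*}
Equivalently, $u_L\in\mathrm{dom}(H)$ and $Hu_L=\one_{B_L}$. For $d\geq3$, the landscape function of~\cite{BFS1} is $\lim_{L\to\infty}u_L$. For $d\leq2$, this limit is formed for the potential $\widetilde V(x,z)=V(x)$ on $\bbR^d\times\bbR^{3-d}$ and is then regarded as a function of $x$.

\begin{lemma}\label{lma:same}
Whenever the Lax--Milgram solutions in this construction exist, it produces the function $u$ of~\eqref{eq:u}, up to a null set.
\end{lemma}

\begin{proof}
If $Hu_L=\one_{B_L}$, then $\int_0^TP_s\one_{B_L}\,ds=u_L-e^{-TH}u_L$. This tends to $u_L$ in $L^2$ as $T\to\infty$, since $\ker H=\{0\}$. Hence
\begin{equation}\label{eq:uL}
u_L=\int_0^\infty P_s\one_{B_L}\,ds,
\end{equation}
and $u_L\uparrow u$ by monotone convergence. For $d\leq2$, apply this to $\widetilde V$ and note that $\widetilde h_t(x,z)=h_t(x)$ by~\eqref{eq:FK}.
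\end{proof}

For general $V$ the function $u$ may be infinite, as it is for $V=0$. We now exclude this under the hypotheses of Corollary~\ref{cor:BFS}. The proof combines the moment estimate of Khas'minskii~\cite{Kh} with the comparison of scales behind Shen's bounds on his maximal function~\cite[Proposition 1.8]{Sh2}.

\begin{prop}\label{prop:existence}
Let $V$ be as in Corollary~\ref{cor:BFS}. Then $u$ is locally bounded, the Lax--Milgram solutions exist (also for $\widetilde V$ if $d\leq2$), and
\begin{equation}\label{eq:weak}
\int_{\bbR^d}u\,(-\Delta\varphi+V\varphi)=\int_{\bbR^d}\varphi\qquad\text{for all }\varphi\in C_c^\infty(\bbR^d).
\end{equation}
\end{prop}

\begin{proof}
In this proof $a$ and $K$ denote positive constants that may change from line to line. Put $\Phi(x,r)=r^{2-d}\int_{B(x,r)}V$ and $D=1+2\cD$. The hypotheses give
\begin{equation}\label{eq:Phi}
\Phi(x,r)\leq\cK\Big(\frac rR\Big)^\delta\Phi(x,R)\quad(r<R),\qquad
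1+\Phi(x,2r)\leq D\big(1+\Phi(x,r)\big).
\end{equation}

We first show that there is $\kappa\in(0,1)$, depending only on $d,\cK,\cD,\delta$, such that
\begin{equation}\label{eq:killing}
\Phi(x,r)\geq1\quad\Longrightarrow\quad h_{r^2}(x)\leq1-\kappa.
\end{equation}
Replacing $V$ by $r^2V(x+r\,\cdot)$ preserves~\eqref{eq:Phi}, so we may take $x=0$ and $r=1$. Let $W=V\one_{B_1}/\Phi(0,1)$, so that $W\leq V$ and $\int W=1$. If $\rho<1$ and $B(z,\rho)$ meets $B_1$, then $B(z,1)\subset B_4$. By~\eqref{eq:Phi} and $\Phi(0,1)\geq1$,
\begin{equation*}
\int_{B(z,\rho)}W\leq\frac{\cK\,\rho^{d-2+\delta}}{\Phi(0,1)}\int_{B_4}V\leq K\rho^{d-2+\delta}.
\end{equation*}
Summing over a tiling by cubes of diameter $\sqrt s$ gives $g_s*W\leq Ks^{\delta/2-1}$ for $0<s<1$. Hence $A=\int_0^1W(X_s)\,ds$ satisfies $\sup_z\bbE_zA\leq M$, with $M\geq1$ depending only on $d,\cK,\cD,\delta$. Set $m=\bbE_0A$. Then $m\geq\int_0^1\min_{|y|\leq1}g_s(y)\,ds>0$, and the Markov property gives
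\begin{equation*}
\bbE_0A^2=2\,\bbE_0\int_0^1W(X_s)\int_s^1W(X_{s'})\,ds'\,ds\leq2Mm.
\end{equation*}
With $\theta=\frac1{2M}$ we obtain $h_1(0)\leq\bbE_0e^{-\theta A}\leq1-\theta m+\theta^2Mm=1-\frac m{4M}$, which proves~\eqref{eq:killing}.

Next we show that $h_t$ decays rapidly. From here on the constants may depend on $V$. Fix $\eta\in(0,1)$ with $\eta\log_2D<\delta$. For large $R$, let $j=\lfloor\eta\log_2R\rfloor$ and $r=2^{1-j}R\leq4R^{1-\eta}$. Since $V\not\equiv0$, \eqref{eq:Phi} gives $\Phi(0,R)\geq aR^\delta$. Thus, for $|y|\leq R$,
\begin{equation*}
1+\Phi(y,r)\geq D^{-j}\Phi(y,2R)\geq D^{-j}2^{2-d}\Phi(0,R)\geq aR^{\delta-\eta\log_2D}\geq2.
\end{equation*}
By~\eqref{eq:killing}, $h_{r^2}\leq1-\kappa+\one_{\{|y|>R\}}$ on $\bbR^d$. Applying $P_{kr^2}$ yields
\begin{equation*}
h_{(k+1)r^2}(x)\leq(1-\kappa)h_{kr^2}(x)+\bbP_x\big(|X_{kr^2}|>R\big).
\end{equation*}
Let $t=R^{2-\eta}$ and $n=\lfloor t/r^2\rfloor\geq R^\eta/16-1$. For $|x|\leq R/2$ and $k\leq n$, the last probability is at most $Ke^{-aR^2/t}=Ke^{-aR^\eta}$. Iterating, we get $h_t(x)\leq(1-\kappa)^n+\kappa^{-1}Ke^{-aR^\eta}$. With $\gamma=\eta/(2-\eta)$, it follows that for every $L$,
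\begin{equation}\label{eq:decay}
\sup_{B_L}h_t\leq Ke^{-at^\gamma}\qquad\text{for all sufficiently large }t.
\end{equation}

Hence $u$ is locally bounded. Moreover $\|P_s\one_{B_L}\|_2^2=\langle\one_{B_L},P_{2s}\one_{B_L}\rangle\leq\int_{B_L}h_{2s}$, so the integral in~\eqref{eq:uL} converges in $L^2$. Call it $u_L$. Since $H$ is closed and
\begin{equation*}
H\int_0^TP_s\one_{B_L}\,ds=\one_{B_L}-P_T\one_{B_L}\longrightarrow\one_{B_L}\qquad(T\to\infty),
\end{equation*}
$u_L$ is a Lax--Milgram solution. The same argument applies to $\widetilde V$, because $\widetilde h_t(x,z)=h_t(x)$ also satisfies~\eqref{eq:decay}. Finally, $\int u_L(-\Delta\varphi+V\varphi)=\int_{B_L}\varphi$ for $\varphi\in C_c^\infty(\bbR^d)$, and~\eqref{eq:weak} follows by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

Throughout this section $0\leq V\in L^1_{\mathrm{loc}}(\bbR^d)$, $\mu>0$ and $\Pi=\one_{(-\infty,\mu]}(H)$. By~\eqref{eq:domination}, for every measurable set $E$ and every $t>0$, the Hilbert--Schmidt norm of $\one_EP_t$ satisfies
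\begin{equation}\label{eq:HS}
\|\one_EP_t\|_\HS^2=\int_E\int_{\bbR^d}p_t(x,y)^2\,dy\,dx\leq(8\pi t)^{-d/2}|E|.
\end{equation}
The upper bound comes first.

\begin{lemma}\label{lma:upper}
We have $\caN^V(\mu)\leq9\,\big(\frac{\mu}{4\pi}\big)^{d/2}\,\caV(8\mu)$.
\end{lemma}

\begin{proof}
Let $t=\frac1{2\mu}$ and $E=\{u\geq t/4\}$, so that $|E|=\caV(8\mu)$. Since $h_s$ is non-increasing in $s$, we have $th_t\leq u$, and so $h_t\leq\frac14$ outside $E$. Let $f\in\mathrm{Ran}\,\Pi$ with $\|f\|_2=1$. The Cauchy--Schwarz inequality gives $|P_tf|^2\leq h_t\,P_t(|f|^2)$, whence $\int_{\bbR^d\setminus E}|P_tf|^2\leq\frac14$. On the other hand $\|P_tf\|_2^2\geq e^{-2t\mu}=e^{-1}$. Therefore
\begin{equation*}
\|\one_EP_tf\|_2^2\geq e^{-1}-\tfrac14>\tfrac19.
\end{equation*}
Summing over an orthonormal basis of $\mathrm{Ran}\,\Pi$ gives $\caN^V(\mu)\leq9\|\one_EP_t\|_\HS^2$, and~\eqref{eq:HS} concludes the proof.
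\end{proof}

For the lower bound we need the following precise form of~\eqref{eq:idea}.

\begin{lemma}\label{lma:mean}
Let $t>0$, and let $0\leq v\in L^1(\bbR^d)$ satisfy $v\leq t+P_tv$. Then $E=\{v>2t\}$ has finite measure and
\begin{equation*}
\int_Eh_t\geq\tfrac12|E|.
\end{equation*}
\end{lemma}

\begin{proof}
Since $v$ is integrable, so is $w=(v-2t)_+$, and $|E|<\infty$. From $v\leq w+2t$ we get $P_tv\leq P_tw+2th_t$. Hence, on $E$,
\begin{equation*}
w=v-2t\leq P_tv-t\leq P_tw+t(2h_t-1).
\end{equation*}
Integrate over $E$. As $\int_EP_tw\leq\int_{\bbR^d}w=\int_Ew<\infty$, the terms containing $w$ drop out and leave $\int_E(2h_t-1)\geq0$.
\end{proof}

\begin{lemma}\label{lma:lower}
We have $\caN^V(\mu)\geq\frac1{32}\big(\frac{\mu}{213d}\big)^{d/2}\,\big|\big\{u>\frac{10d}\mu\big\}\big|$.
\end{lemma}

\begin{proof}
Let $t=5d/\mu$. The functions $v_R=\int_0^RP_s\one_{B_R}\,ds$ increase to $u$ as $R\to\infty$. They satisfy $\int v_R\leq R|B_R|$ and
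\begin{equation*}
v_R\leq\int_0^tP_s\one_{B_R}\,ds+\int_t^{t+R}P_s\one_{B_R}\,ds\leq t+P_tv_R.
\end{equation*}
So Lemma~\ref{lma:mean} applies to $E=\{v_R>2t\}$. Put $\beta=27\pi t/2$, so that $\int g_t^{2/3}=\beta^{d/6}$. Using $p_t\leq p_t^{1/2}g_t^{1/2}$ and H\"older's inequality with exponents $4$ and $\frac43$, we find
\begin{equation*}
\tfrac12|E|\leq\int_E\int_{\bbR^d}p_t(x,y)\,dy\,dx\leq\|\one_EP_t\|_\HS^{1/2}\,\big(\beta^{d/6}|E|\big)^{3/4},
\end{equation*}
and therefore
\begin{equation}\label{eq:below}
\|\one_EP_t\|_\HS^2\geq\tfrac1{16}\beta^{-d/2}|E|.
\end{equation}
We now split this norm at energy $\mu$. Since $\|\one_EP_t\|\leq1$ and $\|P_{t/2}(1-\Pi)\|\leq e^{-t\mu/2}$,
\begin{align}
\|\one_EP_t\|_\HS^2&=\|\one_EP_t\Pi\|_\HS^2+\|\one_EP_{t/2}\,P_{t/2}(1-\Pi)\|_\HS^2\nonumber\\
&\leq\caN^V(\mu)+e^{-t\mu}(4\pi t)^{-d/2}|E|,\label{eq:above}
\end{align}
where we used~\eqref{eq:HS} at time $t/2$. By the choice of $t$,
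\begin{equation*}
e^{-t\mu}(4\pi t)^{-d/2}=\Big(e^{-5}\sqrt{27/8}\Big)^d\beta^{-d/2}\leq\tfrac1{32}\beta^{-d/2}.
\end{equation*}
As $|E|<\infty$, \eqref{eq:below} and~\eqref{eq:above} give $\caN^V(\mu)\geq\frac1{32}\beta^{-d/2}|E|$. Finally, $\beta\leq213d/\mu$, and $E$ increases to $\{u>2t\}$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Lemma~\ref{lma:upper}, since $9\leq(32\pi)^{d/2}$. For $c=10^{-6}/d$ we have $\{1/u\leq c\mu\}\subset\{u>10d/\mu\}$ and $c^{d/2}\leq\frac1{32}(213d)^{-d/2}$, because $32^2\cdot213<10^6$. The lower bound thus follows from Lemma~\ref{lma:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BFS}]
The assertions about $u$ are Proposition~\ref{prop:existence} and Lemma~\ref{lma:same}. For $\mu>0$, \eqref{eq:main} is Theorem~\ref{thm:main}. For $\mu\leq0$ all three terms vanish, since $u$ is finite, $H\geq0$ and $\ker H=\{0\}$.
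\end{proof}

The proof of Theorem~\ref{thm:main} uses only self-adjointness, the semigroup law and~\eqref{eq:domination}; the monotonicity of $h_t$ follows from $h_{t+s}=P_th_s\leq h_t$. It therefore applies unchanged to the Dirichlet Laplacian on an arbitrary open set $\Omega\subset\bbR^d$, with all integrals taken over $\Omega$. In that case $u$ is the torsion function of $\Omega$.

\end{document}
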